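\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The golden ratio sumset estimate in convex geometry:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fradelizi, Madiman and Zvavitch proved that compact convex sets in $\R^n$ satisfy
$|A|\,|A+B+C|\le \varphi^n|A+B|\,|A+C|$, where $\varphi$ is the golden ratio, and that the best
constant in the plane is $1$. Their argument rests on a B\'ezout type inequality for mixed volumes
that comes from optimal transport. We give an elementary proof of their theorem. The main
observation is that the bound $\varphi^n$ follows by averaging two rescaled copies of Ruzsa's
inequality $|A|\,|B+C|\le|A+B|\,|A+C|$, whose short proof is included.
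\end{abstract}

\tableofcontents

\section{Introduction}

The Minkowski sum of two subsets of an abelian group is $A+B=\{a+b: a\in A,\ b\in B\}$. A recurring
theme of additive combinatorics is that the size of one such sum is controlled by the sizes of
others. For instance, the work of Pl\"unnecke \cite{Plu70} and Ruzsa \cite{Ruz89} shows that finite
sets satisfy $\#(A)\,\#(B+C)\le\#(A+B)\,\#(A+C)$. Ruzsa \cite{Ruz97} carried this over to nonempty
compact subsets of $\R^n$, with the volume $|\cdot|$ in place of cardinality:
\begin{equation}\label{eq:ruzsa}
|A|\,|B+C|\le |A+B|\,|A+C|.
\end{equation}

For convex sets, one can enlarge $B+C$ to $A+B+C$ at the price of a constant. Let $c_n$ be the
smallest number such that
\[
|A|\,|A+B+C|\le c_n\,|A+B|\,|A+C|
\]
for all nonempty compact convex sets $A,B,C\subset\R^n$. Bobkov and Madiman \cite{BM12} obtained
$c_n\le 3^n$ by an entropy argument. Fradelizi, Madiman and Zvavitch \cite[Theorem~4.5]{FMZ} then
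proved that, for every $n\ge2$,
\begin{equation}\label{eq:main}
1=c_2\le c_n\le\varphi^n,\qquad\text{where } \varphi=\frac{1+\sqrt5}{2}.
\end{equation}
In a separate result they showed that $c_n\ge(4/3+o(1))^n$, so some exponential factor is necessary.

The purpose of this note is to give an elementary proof of \eqref{eq:main}. The proof in \cite{FMZ}
compares the two sides one mixed volume at a time, by means of an inequality of Xiao \cite{Xia19}
that depends on optimal transport. The golden ratio then appears through Stirling's formula and an
optimization in two variables. We replace all of this by one substitution. Because
$1+\varphi^{-1}=\varphi$, inequality \eqref{eq:ruzsa} for the sets $\varphi^{-1}A$, $\varphi^{-1}B$
and $A+\varphi C$ reads
\[
|A|\,|A+\varphi^{-1}B+\varphi C|\le\varphi^n\,|A+B|\,|A+C|.
\]
Exchanging $B$ and $C$ and averaging removes the two dilation factors on the left, since
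$x+x^{-1}\ge2$ for $x>0$.

In Section~\ref{sec:prelim} we recall the two classical facts that we use without proof: Minkowski's
theorem on the polynomiality of volume and, for $c_2=1$ only, the planar Brunn--Minkowski
inequality. We also prove \eqref{eq:ruzsa} in full, by the method of Petridis \cite{Pet12}.
Section~\ref{ss:existing} reviews the earlier approaches to \eqref{eq:main}.
Section~\ref{ss:general} proves $1\le c_n\le\varphi^n$ by the rescaling and averaging just
described, and this is the step that appears to be new. Section~\ref{ss:plane} proves $c_2=1$ by a
known argument, which completes \eqref{eq:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mixed volumes}

We write $B_2^n$ for the closed Euclidean unit ball, and $tK=\{tx:x\in K\}$. Convex sets are assumed
to be nonempty, but they may have empty interior. If $K$ is convex, then $sK+tK=(s+t)K$ for
$s,t\ge0$.

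Minkowski's theorem \cite[Section~5.1]{Sch14} states that, for compact convex sets
$K_1,\dots,K_r\subset\R^n$ and $t_1,\dots,t_r\ge0$,
\begin{equation}\label{eq:poly}
|t_1K_1+\dots+t_rK_r|=\sum_{i_1,\dots,i_n=1}^r V(K_{i_1},\dots,K_{i_n})\,t_{i_1}\cdots t_{i_n}.
\end{equation}
Here the mixed volume $V$ is nonnegative, symmetric, and linear in each argument under Minkowski
combinations with nonnegative coefficients. In general dimension, we need only that
\eqref{eq:poly} is a polynomial with nonnegative coefficients.

In the plane, \eqref{eq:poly} gives $|K+L|=|K|+2V(K,L)+|L|$. The Brunn--Minkowski inequality
$|K+L|^{1/2}\ge|K|^{1/2}+|L|^{1/2}$ \cite[Theorem~7.1.1]{Sch14} therefore says that
\begin{equation}\label{eq:mink}
V(K,L)^2\ge|K|\,|L|
\end{equation}
for all compact convex sets $K,L\subset\R^2$.

\subsection{The Pl\"unnecke--Ruzsa inequality for compact sets}

The next lemma is due to Ruzsa \cite{Ruz97}. The proof is Petridis's argument \cite{Pet12} in its
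well known formulation by submodularity. We work with a near-minimizer, so that no existence
question arises in the continuous setting.

\begin{lem}\label{lem:ruzsa}
Let $A,B,C\subset\R^n$ be nonempty compact sets. Then
\[
|A|\,|B+C|\le|A+B|\,|A+C|.
\]
\end{lem}

\begin{proof}
We may assume that $|A|>0$. Suppose first that $C$ is finite, with $N$ elements. Put
\[
\kappa=\inf\left\{\frac{|X+B|}{|X|}: X\subset A\text{ compact},\ |X|>0\right\}\le\frac{|A+B|}{|A|},
\]
and let $f(S)=|S+B|-\kappa|S|$ for compact $S\subset\R^n$, so that $f(\emptyset)=0$. The function
$f$ is translation invariant, and it is nonnegative on compact subsets of $A$. Since
$(S\cup T)+B=(S+B)\cup(T+B)$ and $(S\cap T)+B\subset(S+B)\cap(T+B)$, inclusion--exclusion gives
\[
f(S\cup T)\le f(S)+f(T)-f(S\cap T).
\]
Let $X\subset A$ be compact with $|X|>0$, and take $T=X+c$ with $c\in C$. Then $S\cap T$ is a
translate of a compact subset of $A$, so $f(S\cup(X+c))\le f(S)+f(X)$. Adding the $N$ translates
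one at a time, we get $f(X+C)\le Nf(X)$. Hence
\[
|B+C|\le|X+C+B|=\kappa|X+C|+f(X+C)\le\kappa|A+C|+Nf(X).
\]
By the definition of $\kappa$, and because $|X|\le|A|$, we can choose $X$ with $f(X)$ arbitrarily
small. Thus $|B+C|\le\kappa|A+C|$, which proves the lemma for finite $C$.

For general $C$ and $\varepsilon>0$, choose a finite set $F\subset C$ with
$C\subset F+\varepsilon B_2^n$. The finite case, applied to $A$, $B+\varepsilon B_2^n$ and $F$, gives
\[
|A|\,|B+C|\le|A|\,|B+\varepsilon B_2^n+F|\le|A+B+\varepsilon B_2^n|\,|A+C|.
\]
As $\varepsilon\downarrow0$, the sets $A+B+\varepsilon B_2^n$ decrease to the compact set $A+B$, and
the lemma follows.
\end{proof}

\section{The three body inequality for convex sets}

\subsection{Existing approaches}\label{ss:existing}

Nothing in this subsection is used in the proofs below. The key input in \cite{FMZ} is Xiao's
inequality \cite{Xia19}
\begin{multline}\label{eq:xiao}
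|A|\,V(A[n-j-m],B[j],C[m])\\
\le\min\left\{\binom nj,\binom nm\right\}V(A[n-j],B[j])\,V(A[n-m],C[m]),
\end{multline}
where $K[j]$ stands for $j$ copies of $K$. It is a form of the reverse Khovanskii--Teissier
inequality of Lehmann and Xiao \cite{LX17}, and its proof uses a smooth optimal transport map to
reduce it to an inequality for mixed discriminants. Jiang and Li \cite{JL23} found an algebraic
route through Okounkov bodies.

Two recent papers are closely related. Huh, Micha{\l}ek, Wang and Xiao \cite[Corollary~1.6]{HMWX} use
algebraic geometry to prove a family of inequalities that includes \eqref{eq:xiao} with the better
constant $\binom{j+m}{j}$. This sharpens the termwise comparison in \cite{FMZ}; our aim here is only
to simplify the proof of \eqref{eq:main}. Artstein-Avidan, Chor and Ostrover \cite{ACO} give a short
product space proof of a variant of the Lehmann--Xiao inequality, in which one body is reflected on
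the left-hand side only. For the unreflected inequality, which is the one relevant to
\eqref{eq:main}, they again use optimal transport when $n\ge3$.

In \cite[Proposition~4.6]{FMZ} and \cite[Section~3.2]{ACO}, the convex case of
Lemma~\ref{lem:ruzsa} is recovered as a consequence of such mixed volume inequalities. We take the
lemma as the starting point instead.

\subsection{The upper bound in general dimension}\label{ss:general}

When $A$ is convex, a copy of $A$ can be placed inside the third set of Lemma~\ref{lem:ruzsa},
where it is absorbed by a dilation.

\begin{lem}\label{lem:scaled}
Let $A,B,C\subset\R^n$ be nonempty compact sets, with $A$ convex. Then, for every $t>0$,
\[
|A|\,|A+tB+(1+t)C|\le(1+t)^n\,|A+B|\,|A+C|.
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:ruzsa} to the sets $tA$, $tB$ and $A+(1+t)C$. Since $tA+A=(1+t)A$, we obtain
\[
|tA|\,|A+tB+(1+t)C|\le|t(A+B)|\,|(1+t)(A+C)|.
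\]
Now divide by $t^n$.
\end{proof}

\begin{thm}\label{thm:general}
For every $n\ge1$ we have $1\le c_n\le\varphi^n$. In particular, all compact convex sets
$A,B,C\subset\R^n$ satisfy
\[
|A|\,|A+B+C|\le\varphi^n\,|A+B|\,|A+C|.
\]
\end{thm}

\begin{proof}
The choice $A=B_2^n$, $B=C=\{0\}$ shows that $c_n\ge1$. For the upper bound, use \eqref{eq:poly} to
write $|A+sB+tC|=\sum_{j,m}a_{jm}s^jt^m$ for $s,t\ge0$, with all $a_{jm}\ge0$. Then
\begin{align*}
2\,|A+B+C|&\le\sum_{j,m}a_{jm}\left(\varphi^{m-j}+\varphi^{j-m}\right)\\
&=|A+\varphi^{-1}B+\varphi C|+|A+\varphi B+\varphi^{-1}C|.
\end{align*}
Multiply by $|A|$. Apply Lemma~\ref{lem:scaled} with $t=\varphi^{-1}$, so that $1+t=\varphi$, to the
triples $(A,B,C)$ and $(A,C,B)$. It bounds each of the two terms on the right by
$\varphi^n|A+B|\,|A+C|$, and the theorem follows.
\end{proof}

\begin{rem}
The proof explains the constant. The averaging step uses that the factors $t$ and $1+t$ in
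Lemma~\ref{lem:scaled} are reciprocal, and for $t>0$ the equation $t(1+t)=1$ means $1+t=\varphi$.
\end{rem}

\begin{rem}
With $t=1$, Lemma~\ref{lem:scaled} gives $|A|\,|A+B+C|\le2^n|A+B|\,|A+C|$ when $A$ is compact and
convex and $B,C$ are arbitrary nonempty compact sets. By \cite[Section~4.6]{FMZ}, no constant works
if the convexity of $A$ is dropped as well.
\end{rem}

\subsection{The sharp constant in dimension 2}\label{ss:plane}

As in \cite{FMZ}, the planar case reduces to an inequality of Fenchel, which is \eqref{eq:fenchel}
below. We include its known derivation from \eqref{eq:mink}; see, for example,
\cite[Section~3.3]{ACO}.

\begin{thm}\label{thm:plane}
All compact convex sets $A,B,C\subset\R^2$ satisfy
\[
|A|\,|A+B+C|\le|A+B|\,|A+C|.
\]
Consequently, $c_2=1$.
\end{thm}

\begin{proof}
Put $\beta=V(A,B)$ and $\gamma=V(A,C)$. By \eqref{eq:mink} and \eqref{eq:poly}, for every $t>0$,
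\[
(t\beta+t^{-1}\gamma)^2=V(A,tB+t^{-1}C)^2\ge|A|\,|tB+t^{-1}C|\ge2|A|\,V(B,C).
\]
The infimum of the left-hand side over $t>0$ is $4\beta\gamma$, also when $\beta\gamma=0$. Therefore
\begin{equation}\label{eq:fenchel}
|A|\,V(B,C)\le2\beta\gamma.
\end{equation}
Expanding the three Minkowski sums by \eqref{eq:poly}, we find
\begin{align*}
|A+B|\,|A+C|-|A|\,|A+B+C|&=(2\beta+|B|)(2\gamma+|C|)-2|A|\,V(B,C)\\
&\ge4\beta\gamma-2|A|\,V(B,C)\ge0.
\end{align*}
Thus $c_2\le1$, and $c_2\ge1$ by Theorem~\ref{thm:general}.
\end{proof}

Theorems~\ref{thm:general} and~\ref{thm:plane} together give \eqref{eq:main}.

\end{document}
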